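# Ratio Cuts in Hypergraphs with Arbitrary Symmetric Submodular Splitting Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow and metric methods for hypergraph ratio cuts have so far needed cut penalties of a special form, such as cardinality-based or polymatroidal penalties. We show that symmetry and submodularity suffice. Every vector in the base polytope of a symmetric submodular function on $r$ elements can be routed in a graph whose cuts exceed the function by a factor of at most $\gamma_r=O(\sqrt{\log r\log\log r})$, and a factor $\Omega(\sqrt{\log r})$ is necessary. For hypergraphs with $n$ nodes and hyperedges of size at most $r$, this gives an $O(\gamma_r\sqrt{\log n})$-approximation for ratio cuts, and for sparsest cut with general demands, in time polynomial in the size of the penalty tables. The best previous dependence on $r$ was linear. With value oracles, an extra factor $O(\sqrt{r/\ell})$ reduces the time to $2^\ell\,\mathrm{poly}$, and this dependence on $r/\ell$ is optimal. We also prove a Cheeger inequality with constant $O(\sqrt{\gamma_r})$, tight up to $(\log\log r)^{1/4}$, and extend the cut-matching game to all symmetric submodular penalties.

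## 1 Introduction

A hyperedge can be divided between two clusters in many ways, and a useful model should be able to price them differently. The standard approach gives each hyperedge a symmetric submodular *splitting function*. Examples include the all-or-nothing penalty, concave functions of the size of the smaller side, matroid connectivity, and the mutual information between the two sides. A *ratio cut* minimizes the total penalty divided by the weight of the smaller cluster. The basic algorithmic question is how much of the approximation theory for graphs survives in this model.

**Previous work and existing limitations.** Veldt [V23] gave an $O(\log n)$-approximation for cardinality-based splitting functions by extending the cut-matching game, and left general submodular splitting functions open. Chen, Orecchia and Tani [COT23] reached $O(\sqrt{\log n})$ for polymatroidal functions. They suggested that this class contains most of the functions that metric relaxations can handle. Both approaches need a flow network inside each hyperedge, and a general splitting function does not come with one.

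Much less is known without such a network. Replacing each hyperedge by its Gomory–Hu tree loses a factor $r-1$, and any single graph must lose $\Omega(r)$ in the worst case [DDSSS13]. This gives an $O(r\sqrt{\log n})$-approximation. Treating the whole cut function as a black box gives $O(\sqrt{n/\log n})$ [SF11]. Spectral methods find a set of conductance $O(\sqrt{r\phi})$ when the optimum is $\phi$ [LM18].

**The present work: flows and metric rounding for every splitting function.** We show that a fixed network is unnecessary. Once a hyperedge is told which demand it must carry, a suitable graph always exists, and the loss is roughly $\sqrt{\log r}$. Table 1 compares the resulting guarantees with earlier ones.

*Table 1. Guarantees for hypergraph ratio cuts. Here $\gamma_r=O(\sqrt{\log r\log\log r})$, and "general" means symmetric submodular. The last three rows bound the conductance found in terms of the optimum $\phi$.*

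| Method | Guarantee | Splitting functions | Time |
|---|---|---|---|
| [V23] | $O(\log n)$ | cardinality-based | max-flows |
| [LTW24] | $O(\sqrt{\log n})$ | all-or-nothing | almost linear |
| [COT23] | $O(\sqrt{\log n})$ | polymatroidal | poly |
| [SF11] | $O(\sqrt{n/\log n})$ | general | poly |
| [DDSSS13] with [ARV09] | $O(r\sqrt{\log n})$ | general | poly |
| **This paper** | $O(\gamma_r\sqrt{\log n})$ | general | $2^r$ poly |
| **This paper** | $O(\gamma_r\sqrt{r+\log n})$ | general | poly |
| [LM18] | $O(\sqrt{r\phi})$ | general | SDP |
| **This paper** | $O(\sqrt{\gamma_r\phi})$ | general | $2^r$ poly |
| **This paper** | $O(r^{1/4}\sqrt{\gamma_r\phi})$ | general | poly |

Our contributions are as follows.

- We prove a comparison inequality that makes metric rounding valid for every splitting function (Theorem 5). It implies a routing theorem for base polytopes (Theorem 6), which is tight up to $\sqrt{\log\log r}$ (Theorem 12).
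- We give a matching player for the cut-matching game with general splitting functions (Theorem 8).
- We give an $O(\gamma_r\sqrt{\log n}\sqrt{r/\ell})$-approximation in time $2^\ell\,\mathrm{poly}$ for each $1\le\ell\le r$ (Theorem 10). No algorithm making $2^\ell$ queries achieves $o(\sqrt{r/\ell})$ (Theorem 13).
- We prove a nearly tight Cheeger inequality for submodular hypergraphs (Theorems 11 and 12).

## 2 Preliminaries and Related Work

A graph on a set $U$ is a vector $D$ of nonnegative weights on unordered pairs. Write $\delta_S(u,v)=|\mathbf 1_S(u)-\mathbf 1_S(v)|$ and $\langle D,d\rangle=\sum_{\{u,v\}}D_{uv}d(u,v)$, so that $\mathrm{cut}_D(S)=\langle D,\delta_S\rangle$. Metrics may assign distance zero to distinct points. For $z\in\mathbb R^U$, let $z(S)=\sum_{v\in S}z_v$ and $\mathrm{osc}(z)=\max z-\min z$. For a standard Gaussian $g$, let $c_0=\mathbb E|g|>0.79$.

### 2.1 Hypergraph cuts and expansion

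A *splitting function* on $U$ is a submodular function $w:2^U\to\mathbb R_{\ge0}$ with $w(\emptyset)=0$ and $w(S)=w(U\setminus S)$. A hypergraph $\mathcal H=(V,\mathcal E)$ has $n$ nodes and a splitting function $w_e$ on each hyperedge. Hyperedges may repeat. We assume $|e|\le r$, and since $r$ is only an upper bound we take $r\ge16$. Define

$$\mathrm{cut}_{\mathcal H}(S)=\sum_{e}w_e(S\cap e),\qquad \phi(S)=\frac{\mathrm{cut}_{\mathcal H}(S)}{\min\{\pi(S),\pi(\bar S)\}},$$

where $\pi$ is a positive node weight function. The *$\pi$-expansion* $\phi_{\mathcal H}$ is the minimum of $\phi(S)$ over nonempty proper subsets. Conductance is the case where $\pi(v)$ equals $\deg(v)=\sum_{e\ni v}w_e(\{v\})$.

> **Problem 1.** Given $\mathcal H$ and a demand graph $F$ on $V$, minimize $\mathrm{cut}_{\mathcal H}(S)/\mathrm{cut}_F(S)$.

The demands $F^\pi_{uv}=\pi(u)\pi(v)/\pi(V)$ satisfy

$$\tfrac12\min\{\pi(S),\pi(\bar S)\}\le \mathrm{cut}_{F^\pi}(S)\le\min\{\pi(S),\pi(\bar S)\}.\tag{1}$$

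So Problem 1 contains $\pi$-expansion up to a factor 2.

Splitting functions are accessed through value oracles, and all data are integers after scaling. We write poly for a polynomial in $n$, $|\mathcal E|$ and the bit length. Convex programs are solved by the ellipsoid method [GLS88]. Every nonzero ratio is at least $2^{-\mathrm{poly}}$, so polynomially many bits of accuracy suffice and we suppress rounding errors.

### 2.2 Base polytopes and cut metrics

The base polytope and Lovász extension of $w$ are [F05]

$$B(w)=\{y: y(U)=0,\ y(S)\le w(S)\ \forall S\},\qquad \hat w(z)=\max_{y\in B(w)}\langle y,z\rangle=\int_{\mathbb R} w(\{z>\theta\})\,d\theta .$$

Symmetry gives $B(w)=-B(w)$. Hence $\hat w$ is a seminorm that vanishes on constants, and $\hat w(\mathbf 1_S)=w(S)$.

A *cut measure* $\mu$ gives a weight $\mu_S\ge0$ to each nonempty proper subset of $U$. Its metric and volume are

$$d_\mu=\sum_S\mu_S\delta_S,\qquad \mathrm{vol}(\mu)=\sum_S\mu_Sw(S).$$

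A graph $D$ is *dominated* by $w$ if $\mathrm{cut}_D(S)\le w(S)$ for all $S$. Let $\mathcal D(w)$ be the set of dominated graphs. For every nonnegative function $d$ on pairs, LP duality gives

$$\tilde w(d):=\max_{D\in\mathcal D(w)}\langle D,d\rangle=\min\{\mathrm{vol}(\mu): d_\mu\ge d\}.\tag{2}$$

A metric $d$ has *negative type* if $\sqrt d$ is Euclidean. We use the theorem of Chang, Naor and Ren [CNR25] that every such metric on $n$ points has a Euclidean embedding $\Psi$ with

$$d(u,v)/O(\sqrt{\log n})\le\|\Psi_u-\Psi_v\|\le d(u,v).\tag{3}$$

An embedding of least distortion can be computed by semidefinite programming [LLR95].

### 2.3 Related work

The cut-matching game is due to Khandekar, Rao and Vazirani [KRV09]. The $O(\sqrt{\log n})$ bound of [ARV09] was extended to vertex separators in [FHL08] and to all-or-nothing hypergraph cuts in [LoM16].

Cheeger inequalities for submodular hypergraphs appear in [LM18] and [Y19]. As reported in [COT23], Li and Milenkovic conjectured that improving the dependence on $r$ in their guarantee is NP-hard. Theorem 11 improves this dependence for conductance. We make no claim about approximating the eigenvalue of their nonlinear Laplacian.

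The closest precursor of Theorem 5 that we know is Razborov's result [R92] that a submodular complexity measure is $O(j)$ on every function of $j$ variables. At a single distance scale, that argument gives a factor $O(\log r)$.

We also borrow several ideas:

- Gaussian comparison for submodular functions (see [Mü01]) and Cauchy projections of $\ell_1$ metrics [I06], in Section 3.
- Reweighted eigenvalues [KLT22] and the use of the Mazur map [Ma97], in Section 5.2.
- The separation test and the hard instance of Svitkina and Fleischer [SF11], in Lemma 7 and Theorem 13.

## 3 Comparing Splitting Functions with Cut Metrics

Metric rounding produces a vector $x$ with $|x_u-x_v|\le d_\mu(u,v)$. If $w$ is a graph cut function, then $\hat w(x)\le\mathrm{vol}(\mu)$ follows edge by edge. This section proves a substitute for general $w$.

To see the idea, suppose all distances are about 1. Sample $O(\log r)$ cuts from $\mu$ and add their indicators with Gaussian coefficients of size $1/\sqrt{\log r}$. The resulting vector separates every pair, and its expected Lovász extension is $O(\sqrt{\log r})\,\mathrm{vol}(\mu)$. Gaussian comparison transfers this bound to $x$. The difficulty is to avoid paying this price again at every distance scale.

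Fix $w$ on a set $U$ with $|U|\le r$. Put $k=\ln r$ and $t=\sqrt{k/\ln k}$, so that $1\le t\le k$. Let $\gamma^*$ be the least constant such that $\hat w(x)\le\gamma^*\mathrm{vol}(\mu)$ for every cut measure $\mu$ and every $x$ that is 1-Lipschitz for $d_\mu$.

**Lemma 1.** $\gamma^*$ is finite.

*Proof.* Up to an additive constant, $x=\sum_i g_i\mathbf 1_{T_i}$, where the $T_i$ are its fewer than $r$ proper level sets and the $g_i>0$ are the gaps between consecutive values. Then $\hat w(x)=\sum_i g_iw(T_i)$.

If $u\in T_i$ and $v\notin T_i$, then $d_\mu(u,v)\ge g_i$. So some set $S_{uv}$ containing $u$ but not $v$ has $w(S_{uv})\le\mathrm{vol}(\mu)/g_i$. Now $T_i=\bigcup_{u\in T_i}\bigcap_{v\notin T_i}S_{uv}$, and $w$ is subadditive under unions and intersections. Hence $g_iw(T_i)\le r^2\mathrm{vol}(\mu)$, and $\gamma^*\le r^3$. ∎

### 3.1 Smoothed gradients

Fix numbers $\rho_v>0$ and put $P=\sum_v\rho_vw(\{v\})$. Let $N$ have independent coordinates $N_v\sim\mathcal N(0,\rho_v^2)$, so that $\mathbb E\hat w(N)\le P$. Define

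$$\Phi(z)=\mathbb E\,\hat w(z+N),\qquad Y=\nabla\Phi,\qquad Y_S(z)=\langle Y(z),\mathbf 1_S\rangle .$$

The function $\Phi$ is smooth and has bounded first and second derivatives.

**Lemma 2.** For all $z$ and $S$:

(a) $Y(z)\in B(w)$ and $\langle Y(z),z\rangle\ge\hat w(z)-P$.

(b) $\nabla^2\Phi(z)$ is the Laplacian of a graph $L(z)$, and $\sum_{\{u,v\}}L_{uv}(z)(\rho_u^2+\rho_v^2)\le P$.

(c) $\int_{\mathbb R}\mathrm{cut}_{L(z+a\mathbf 1_S)}(S)\,da\le2w(S)$, and $\|Y(z+a\mathbf 1_S)-Y(z)\|_1\le4w(S)$ for all $a$.

(d) If $\mathrm{osc}(\xi)\le b$, then $Y_S(z-b\mathbf 1_S)\le Y_S(z+\xi)\le Y_S(z+b\mathbf 1_S)$.

*Proof.* Let $y=\nabla\hat w(z+N)$, which exists almost surely and lies in $B(w)$. Then $Y(z)=\mathbb Ey\in B(w)$. By Jensen's inequality,

$$\langle Y(z),z\rangle=\mathbb E\hat w(z+N)-\mathbb E\langle y,N\rangle\ge\hat w(z)-P.$$

This proves (a).

The level set formula gives $\hat w(z\vee z')+\hat w(z\wedge z')\le\hat w(z)+\hat w(z')$, and $\Phi$ inherits this inequality. So the off-diagonal entries of $\nabla^2\Phi$ are nonpositive. Its rows sum to zero because $\Phi$ is invariant under adding constants. Gaussian integration by parts gives $\sum_v\rho_v^2\partial_v^2\Phi(z)=\mathbb E\langle y,N\rangle\le P$. This proves (b).

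By (b), the derivative of $Y_S$ in a direction $\zeta$ is

$$\sum_{u\in S,\,v\notin S}L_{uv}(\zeta_u-\zeta_v).$$

For $\zeta=\mathbf 1_S$ this equals $\mathrm{cut}_L(S)$. Since $|Y_S|\le w(S)$, the first part of (c) follows. The second follows because the derivative of $Y$ in direction $\mathbf 1_S$ has $\ell_1$ norm $2\,\mathrm{cut}_L(S)$. Finally, the displayed derivative is nonnegative for $\zeta=b\mathbf 1_S\pm\xi$, which gives (d). ∎

### 3.2 A random perturbation built from cuts

Fix a cut measure $\mu$, and write $d=d_\mu$ and $W=\mathrm{vol}(\mu)$. For $S$ in the support of $\mu$, let

$$\ell_S=\min\{d(u,v):u\in S,\ v\notin S\}>0.$$

Let $O_j=\{a:2^j\le|a|<2^{j+1}\}$ and $c=t/(64k)$. Let $J_S$ be the set of integers $j$ for which $O_j$ meets $[c\ell_S,4rc\ell_S]$. Then $|J_S|\le\log_2r+4\le3k$. Put $I_S=\bigcup_{j\in J_S}O_j$.

Let $\Pi$ be a Poisson process of pairs $(S,a)$ with $a\in I_S$ and intensity $t\mu_S\,da/a^2$. The total intensity is finite. Define

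$$X=\sum_{(S,a)\in\Pi}a\mathbf 1_S,\qquad Q(u,v)=\sum_{(S,a)\in\Pi}a^2\delta_S(u,v).$$

The Mecke formula [LP17, Theorem 4.1] says that, for nonnegative or integrable $h$,

$$\mathbb E\sum_{(S,a)\in\Pi}h(S,a,X)=t\sum_S\mu_S\int_{I_S}\mathbb E\,h(S,a,X+a\mathbf 1_S)\,\frac{da}{a^2}.\tag{4}$$

**Lemma 3.**

(a) $\mathbb E\hat w(X)\le5ktW$.

(b) $\mathbb E\langle L(z+X),Q\rangle\le2tW$ for every $z$.

(c) With probability at least $1-1/512$, all pairs satisfy $Q(u,v)\ge t^2d(u,v)^2/(256k)$.

*Proof.* The triangle inequality gives $\mathbb E\hat w(X)\le t\sum_S\mu_Sw(S)\int_{I_S}da/|a|$. Each integral is at most $3k\cdot2\ln2$, which proves (a).

For (b), note that $\langle L,Q\rangle=\sum_{(S,a)\in\Pi}a^2\,\mathrm{cut}_L(S)$. By (4), the expectation equals

$$t\sum_S\mu_S\int_{I_S}\mathbb E\,\mathrm{cut}_{L(z+X+a\mathbf 1_S)}(S)\,da,$$

which is at most $2tW$ by Lemma 2(c).

For (c), first observe that the sets with $\ell_S\le\theta$ have total $\mu$-weight at most $r\theta$. Indeed, take a spanning forest of the graph of pairs at distance at most $\theta$. Each such set cuts an edge of the forest, and each edge is cut by weight at most $\theta$.

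Now fix a pair with $\Delta=d(u,v)>0$. Every set separating it has $\ell_S\le\Delta$. By the observation, the separating sets with $\ell_S>\Delta/(2r)$ have weight at least $\Delta/2$. For each of them, $I_S$ contains all $a$ with $c\Delta\le|a|\le2c\Delta$.

The number of points of $\Pi$ that separate the pair and have $|a|$ in this range is therefore Poisson with mean at least $t(\Delta/2)/(c\Delta)=32k$. By the Chernoff bound, it is at least $16k$ except with probability $e^{-4k}=r^{-4}$. In that case $Q(u,v)\ge16kc^2\Delta^2=t^2\Delta^2/(256k)$. A union bound over pairs finishes the proof. ∎

The bound in Lemma 3(a) pays for $O(k)$ scales per cut. The next lemma shows that when we compare two base points, only $O(\log k)$ of those scales contribute. Its proof is in Appendix A.

**Lemma 4.** Let $\kappa=10^5k^5$. For all $z,\xi\in\mathbb R^U$,

$$\mathbb E\big\langle Y(z+X)-Y(z+\xi+X),\,X\big\rangle\le2tW\ln(1+\kappa)+\frac{\gamma^*W}{8}+\frac{\hat w(\xi)}{20k}.$$

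### 3.3 The comparison theorem

**Theorem 5.** There is $\gamma_r=O(\sqrt{\log r\log\log r})$ such that the following hold for every splitting function $w$ on at most $r$ elements and every cut measure $\mu$.

(a) If $|x_u-x_v|\le d_\mu(u,v)$ for all pairs, then $\hat w(x)\le\gamma_r\mathrm{vol}(\mu)$.

(b) Let $\rho_v\ge0$, and let $G$ be a centered Gaussian vector with $(\mathbb E(G_u-G_v)^2)^{1/2}\le d_\mu(u,v)+\rho_u+\rho_v$ for all pairs. Then

$$\mathbb E\,\hat w(G)\le\gamma_r\mathrm{vol}(\mu)+6\sum_v\rho_vw(\{v\}).$$

*Proof.* Let $G$ be as in (b). By taking limits we may assume that all $\rho_v>0$. Take $\Pi$ independent of $G$, and set

$$\Gamma=\mathbb E\hat w(G),\qquad Y_1=Y(G+X),\qquad Y_2=Y(kG+X).$$

Lemma 2(a) gives

$$\langle Y_1,G+X\rangle\ge\hat w(G+X)-P\ge\langle Y_2,G+X\rangle-P$$

and

$$k\langle Y_2,G\rangle\ge\hat w(kG+X)-P-\hat w(X)\ge k\hat w(G)-2\hat w(X)-P.$$

Combining the two,

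$$\hat w(G)\le\langle Y_1,G\rangle+\langle Y_1-Y_2,X\rangle+\tfrac2k\hat w(X)+2P.\tag{5}$$

To bound the first term, condition on $\Pi$. Gaussian integration by parts gives

$$\mathbb E_G\langle Y_1,G\rangle=\mathbb E_G\sum_{\{u,v\}}L_{uv}(G+X)\,\sigma_{uv}^2,$$

where $\sigma_{uv}^2=\mathbb E(G_u-G_v)^2\le3d(u,v)^2+3(\rho_u^2+\rho_v^2)$.

On the event of Lemma 3(c), Lemma 2(b) bounds this by $(768k/t^2)\,\mathbb E_G\langle L(G+X),Q\rangle+3P$. Off that event it is at most $\Gamma$, because $Y_1\in B(w)$. Lemma 3(b) now gives

$$\mathbb E\langle Y_1,G\rangle\le1536\,kW/t+3P+\Gamma/512.$$

For the second term of (5), condition on $G$ and apply Lemma 4 with $z=G$ and $\xi=(k-1)G$. For the third, use Lemma 3(a). Altogether,

$$\Big(1-\frac1{512}-\frac1{20}\Big)\Gamma\le\Big(\frac{1536k}{t}+2t\ln(1+\kappa)+10t\Big)W+\frac{\gamma^*W}8+5P.$$

By the choice of $t$, there is an absolute constant $C$ with

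$$\Gamma\le C\sqrt{k\ln k}\;W+\gamma^*W/7+6P.\tag{6}$$

Apply (6) to $G=gx$, where $x$ is 1-Lipschitz and $g$ is a standard Gaussian, and let $\rho\to0$. Here $\Gamma=c_0\hat w(x)$. Since $\mu$ and $x$ are arbitrary,

$$c_0\gamma^*\le C\sqrt{k\ln k}+\gamma^*/7.$$

By Lemma 1 we may rearrange, obtaining $\gamma^*\le2C\sqrt{k\ln k}$. This proves (a) with $\gamma_r=2C\sqrt{k\ln k}$. Substituting into (6) proves (b). ∎

## 4 Hypergraph Flow Embedding

### 4.1 Routing inside a hyperedge

For $y$ with $y(U)=0$, a *transport plan* for $y$ is a bipartite graph between $\{y>0\}$ and $\{y<0\}$ in which each $v$ has weighted degree $|y_v|$.

**Theorem 6.** Let $w$ be a splitting function on at most $r$ elements. Every $y\in B(w)$ has a transport plan $D$ with $\mathrm{cut}_D(S)\le\gamma_rw(S)$ for all $S$.

*Proof.* Otherwise, Farkas' lemma gives a cut measure $\mu$ with $\langle D,d_\mu\rangle>\gamma_r\mathrm{vol}(\mu)$ for every transport plan $D$. By transportation duality, the minimum of $\langle D,d_\mu\rangle$ equals $\langle y,x\rangle$ for some $x$ that is 1-Lipschitz for $d_\mu$. But $\langle y,x\rangle\le\hat w(x)\le\gamma_r\mathrm{vol}(\mu)$ by Theorem 5(a). ∎

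For each set $T$ there is $y\in B(w)$ with $y(T)=w(T)$. It follows that every symmetric submodular $w$ with $w(\emptyset)=0$ is within a factor $\gamma_r$ of the pointwise maximum of the graph cut functions that it dominates.

### 4.2 Optimizing over dominated graphs

The polytope $\mathcal D(w_e)$ has exponentially many constraints. We replace it by a relaxation whose quality depends on the time available. Fix an integer $1\le\ell\le r$ and put $\beta=\sqrt{3\lceil r/\ell\rceil}$.

**Lemma 7.** For each hyperedge $e$ there is a polytope $\mathcal K_e$ with

$$\mathcal D(w_e)\subseteq\mathcal K_e\subseteq\beta\,\mathcal D(w_e)$$

that has a separation oracle running in time $2^\ell\,\mathrm{poly}$.

*Proof.* Divide $e$ into at most $\ell$ blocks, each of size at most $\lceil r/\ell\rceil$. Take a 4-wise independent family of $\mathrm{poly}(r)$ sign vectors on $e$. Let $\Sigma$ consist of these vectors with every possible subset of the blocks negated.

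Fix $a\in\mathbb R^e$ and a block $b$, and draw $s$ from the original family. Then $Z=\sum_{v\in b}a_vs_v$ satisfies $\mathbb EZ^2=\|a_b\|_2^2$ and $\mathbb EZ^4\le3\|a_b\|_2^4$. Hölder's inequality gives $\mathbb E|Z|\ge\|a_b\|_2/\sqrt3\ge\|a_b\|_1/\beta$. Summing over blocks,

$$\max_{s\in\Sigma}\langle a,s\rangle\ge\|a\|_1/\beta.\tag{7}$$

Let $\Lambda_D$ be the Laplacian of $D$. Define $\mathcal K_e$ as the set of graphs on $e$ satisfying

$$\tfrac12\,s^{\top}\Lambda_D\mathbf 1_S\le w_e(S)\qquad\text{for all }s\in\Sigma,\ S\subseteq e.$$

We have $\|\Lambda_D\mathbf 1_S\|_1=2\,\mathrm{cut}_D(S)$. This gives the first inclusion directly and the second by (7). For fixed $s$ the left side is modular in $S$, so separation takes one submodular minimization for each $s\in\Sigma$. ∎

Put $\tau_e(d)=\max_{D\in\mathcal K_e}\langle D,d\rangle$. This is a convex function whose values and subgradients can be computed in time $2^\ell\,\mathrm{poly}$. For $d\ge0$,

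$$\tilde w_e(d)\le\tau_e(d)\le\beta\,\tilde w_e(d).\tag{8}$$

### 4.3 The matching player

Let $\{R,\bar R\}$ be a bipartition with $\eta=\pi(R)/\pi(\bar R)\le1$. Let $b$ equal $\pi$ on $R$ and $-\eta\pi$ on $\bar R$. The transport plans for $b$ are the $\pi$-regular bipartite graphs of [V23].

**Theorem 8.** Given $R$ and $\alpha>0$, in time $2^\ell\,\mathrm{poly}$ one can find either a set $S$ with $\phi(S)<\alpha$, or a transport plan $M$ for $b$ with $\mathrm{cut}_M\le(\beta\gamma_r/\alpha)\,\mathrm{cut}_{\mathcal H}$ on all sets.

*Proof.* Minimize the submodular function $\mathrm{cut}_{\mathcal H}(S)-\alpha b(S)$. We have $b(S)\le\min\{\pi(S),\pi(\bar S)\}$, so a negative value gives $\phi(S)<\alpha$.

Otherwise $\alpha b\in B(\mathrm{cut}_{\mathcal H})=\sum_eB(w_e)$, and linear programming gives a decomposition $\alpha b=\sum_ey_e$ with $y_e\in B(w_e)$. By Theorem 6, each $y_e$ has a transport plan $D_e\in\gamma_r\mathcal K_e$. By Lemma 7 we can compute one.

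Orient each $D_e$ from its positive side to its negative side. The sum is a flow with net outflow $\alpha b$. Decompose it into cycles and paths from $R$ to $\bar R$, and let $\alpha M$ record the endpoints of the paths. A path whose endpoints are separated by $S$ uses an edge cut by $S$. Therefore

$$\alpha\,\mathrm{cut}_M(S)\le\sum_e\mathrm{cut}_{D_e}(S\cap e)\le\beta\gamma_r\,\mathrm{cut}_{\mathcal H}(S).\qquad∎$$

The analysis in [V23] uses an embedding only through an inequality of this form. Its cut-matching algorithm and its eigenvalue certificates therefore extend to all splitting functions, with an additional factor $\beta\gamma_r$.

## 5 Hypergraph Ratio Cut Algorithms

Both algorithms below finish by sweeping over the level sets of a Gaussian vector.

**Lemma 9.** Let $G$ be a centered Gaussian vector on $V$. Put $A=\sum_e\hat w_e(G|_e)$ and $Z=\sum_{\{u,v\}}F_{uv}|G_u-G_v|$, and suppose $\mathbb EZ>0$. With probability at least $1/10$, some level set $S$ of $G$ satisfies

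$$\mathrm{cut}_{\mathcal H}(S)/\mathrm{cut}_F(S)\le40\,\mathbb EA/\mathbb EZ.$$

*Proof.* The quantities $A$ and $Z$ are the integrals of $\mathrm{cut}_{\mathcal H}$ and $\mathrm{cut}_F$ over the level sets. So some level set has ratio at most $A/Z$.

Minkowski's inequality gives $(\mathbb EZ^2)^{1/2}\le\mathbb EZ/c_0$. By the Paley–Zygmund inequality, $Z\ge\mathbb EZ/2$ with probability at least $c_0^2/4>0.15$. By Markov's inequality, $A>20\,\mathbb EA$ with probability at most $0.05$. ∎

### 5.1 The approximation algorithm

Scale $F$ to have integer weights.

> **Algorithm 1.**
> 1. Minimize $\sum_e\tau_e(d)$ over metrics $d\le1$ of negative type on $V$ with $\langle F,d\rangle=1$.
> 2. Compute an embedding $\Psi$ of $d$ satisfying (3).
> 3. Draw a standard Gaussian vector $g$ and set $G_v=\langle g,\Psi_v\rangle$.
> 4. Return the best level set of $G$.

**Theorem 10.** For each $1\le\ell\le r$, Algorithm 1 runs in time $2^\ell\,\mathrm{poly}$. With probability at least $1/10$ it approximates Problem 1, and hence $\pi$-expansion, within a factor

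$$O\Big(\sqrt{\log n}\cdot\sqrt{\log r\log\log r}\cdot\sqrt{r/\ell}\Big).$$

*Proof.* Step 1 is a convex program, and Lemma 7 supplies the oracles for its objective. Let $S^*$ be optimal, with ratio $\mathrm{OPT}$. The metric $\delta_{S^*}/\mathrm{cut}_F(S^*)$ is feasible, and $\tau_e(\delta_{S^*})\le\beta w_e(S^*\cap e)$. So the computed metric satisfies $\sum_e\tau_e(d)\le\beta\,\mathrm{OPT}$.

By (2) and (8), each hyperedge has a cut measure $\mu_e$ with $d_{\mu_e}\ge d$ on $e$ and volume at most $\tau_e(d)$. Also $\mathbb E(G_u-G_v)^2=\|\Psi_u-\Psi_v\|^2\le d(u,v)^2$. Theorem 5(b) with $\rho=0$ gives

$$\mathbb EA\le\gamma_r\sum_e\tau_e(d)\le\beta\gamma_r\,\mathrm{OPT}.$$

By (3), $\mathbb EZ=c_0\sum F_{uv}\|\Psi_u-\Psi_v\|=\Omega(1/\sqrt{\log n})$. Lemma 9 completes the proof. ∎

Repetition makes the failure probability as small as desired. Two choices of $\ell$ give the bounds in Table 1.

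- With $\ell=r$ the ratio is $O(\gamma_r\sqrt{\log n})$. The running time is polynomial if the splitting functions are listed as tables, or if $r=O(\log n)$.
- With $\ell=\min\{r,\lceil\log_2n\rceil\}$ the time is always polynomial, and the ratio is $O(\gamma_r\sqrt{r+\log n})$.

The proof uses only the two inclusions of Lemma 7 and a separation oracle. For any class of splitting functions where such relaxations can be separated efficiently, sums of those functions admit an $O(\beta\gamma_r\sqrt{\log n})$-approximation.

### 5.2 A Cheeger inequality

Let $\Lambda_H$ be the Laplacian of a graph $H$ and let $\mathbf D_\pi=\mathrm{diag}(\pi)$. Define

$$\lambda_{\mathcal H}=\max\Big\{\lambda_2\big(\mathbf D_\pi^{-1/2}\Lambda_H\mathbf D_\pi^{-1/2}\big):\ H=\sum_eD_e,\ D_e\in\mathcal D(w_e)\Big\}.$$

This is the largest spectral gap of a clique expansion in which every clique is dominated by its hyperedge.

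**Theorem 11.** Suppose $\pi(v)\ge\deg(v)$ for all $v$. Then

$$\tfrac12\lambda_{\mathcal H}\le\phi_{\mathcal H}\le O\big((\log r\log\log r)^{1/4}\big)\sqrt{\lambda_{\mathcal H}}.$$

Moreover, a randomized algorithm running in time $2^\ell\,\mathrm{poly}$ finds a set with $\phi(S)=O\big((r/\ell)^{1/4}\sqrt{\gamma_r\phi_{\mathcal H}}\big)$.

*Proof.* Every admissible $H$ has $\mathrm{cut}_H\le\mathrm{cut}_{\mathcal H}$. The easy direction of the graph Cheeger inequality then gives the lower bound.

Consider maps $\psi:V\to\mathbb R^n$ with $\sum_v\pi(v)\psi_v=0$ and $\sum_v\pi(v)\|\psi_v\|^2=1$. Put $d_\psi(u,v)=\|\psi_u-\psi_v\|^2$, so that $\langle F^\pi,d_\psi\rangle=1$. The Gram matrices of these maps form a compact convex set, and the eigenvalue of $H$ is $\min_\psi\langle H,d_\psi\rangle$. By the minimax theorem,

$$\lambda_{\mathcal H}=\min_\psi\sum_e\tilde w_e(d_\psi).$$

We round any $\psi$ of value $s=\sum_e\tilde w_e(d_\psi)$ to a set with $\phi(S)=O(\sqrt{\gamma_rs})$. Put $\Psi_v=\|\psi_v\|\psi_v$ and $G_v=\langle g,\Psi_v\rangle$. Write $p=\|\psi_u\|$ and $q=\|\psi_v\|$. Then

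$$\Psi_u-\Psi_v=\tfrac{p+q}2(\psi_u-\psi_v)+\tfrac{p-q}2(\psi_u+\psi_v).$$

The second summand has nonnegative inner product with $\psi_u-\psi_v$, and $|p-q|\le\|\psi_u-\psi_v\|\le p+q$. Hence for every $\eta>0$,

$$\tfrac12d_\psi(u,v)\le\|\Psi_u-\Psi_v\|\le(p+q)\|\psi_u-\psi_v\|\le\frac{d_\psi(u,v)}{2\eta}+\eta p^2+\eta q^2.$$

Apply Theorem 5(b) to each hyperedge, using the optimal measure in (2) divided by $2\eta$, and $\rho_v=\eta\|\psi_v\|^2$. This gives

$$\mathbb EA\le\frac{\gamma_rs}{2\eta}+6\eta\sum_v\deg(v)\|\psi_v\|^2\le\frac{\gamma_rs}{2\eta}+6\eta.$$

Optimizing over $\eta$ gives $\mathbb EA=O(\sqrt{\gamma_rs})$. For $F=F^\pi$ we have $\mathbb EZ\ge c_0/2$. Lemma 9 and (1) now give the required set.

Taking $s=\lambda_{\mathcal H}$ proves the inequality. For the algorithm, minimize $\sum_e\tau_e(d_\psi)$. By (8), the minimizer has $s\le\beta\lambda_{\mathcal H}\le2\beta\phi_{\mathcal H}$. ∎

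## 6 Lower Bounds

### 6.1 Routing and the Cheeger inequality

**Theorem 12.** For every odd $q\ge3$ and $r=2^q$:

(a) Theorem 6 fails with any constant smaller than $\sqrt q/2$.

(b) Some hypergraph with hyperedges of size $r$ and $\pi=\deg$ has $\phi_{\mathcal H}\ge\frac14q^{1/4}\sqrt{\lambda_{\mathcal H}}$ and $\phi_{\mathcal H}>0$.

*Proof.* We use the connectivity function of a Reed–Muller code. Let $U=\mathbb F_2^q$ and $h=(q-1)/2$. Let $\mathrm{rk}(S)$ be the dimension of the space of restrictions to $S$ of polynomials of degree at most $h$. This is a matroid rank function, it is invariant under affine bijections, and $\mathrm{rk}(U)=r/2$. So

$$w(S)=\mathrm{rk}(S)+\mathrm{rk}(\bar S)-r/2$$

is a splitting function.

Let $T$ be the set of points of Hamming weight at most $h$. The evaluation matrix of the multilinear monomials of degree at most $h$ on $T$ is unitriangular, and $\bar T$ is a translate of $T$. Both sets therefore have rank $r/2$. This gives $w(T)=r/2$, and also $w(\{v\})=1$ for every $v$.

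For a hyperplane $S$,

$$w(S)=2\sum_{i\le h}\binom{2h}{i}-2^{2h}=\binom{2h}{h}\le\frac{r}{2\sqrt q}.$$

A random hyperplane separates each pair with probability at least $1/2$. So every graph dominated by $w$ has total weight at most $r/\sqrt q$. A vector $y\in B(w)$ with $y(T)=r/2$ has only transport plans of total weight at least $r/2$. This proves (a).

For (b), take $V=U$ and $r!$ hyperedges carrying all the permuted copies of $w$. Every degree is $r!$. Also $\mathrm{cut}_{\mathcal H}(S)=r!\,\varphi(|S|)$, where $\varphi$ is concave and symmetric about $r/2$.

Symmetry and submodularity give

$$w(S\triangle S')\le w(S\setminus S')+w(S'\setminus S)\le w(S)+w(S').$$

Following [R92], take $S$ uniformly at random and $S'=S\triangle T$. Both sets are uniform, so $r/2\le2\varphi(r/2)$. Concavity gives $\varphi(i)\ge i/2$ for $i\le r/2$, and hence $\phi_{\mathcal H}\ge1/2$.

Every admissible clique expansion has normalized Laplacian of trace at most $2r/\sqrt q$. So $\lambda_{\mathcal H}\le2r/((r-1)\sqrt q)\le4/\sqrt q$, which proves (b). ∎

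### 6.2 Value queries

The next bound is the argument of Svitkina and Fleischer [SF11], with parameters chosen for a general query budget.

**Theorem 13.** Let $4\mid r$ and $1\le\ell\le r/64$. For every randomized algorithm making at most $2^\ell$ value queries, there is a hypergraph with one hyperedge, of size $r$, and conductance at most $8\sqrt{\ell/r}$, on which the algorithm returns a set of conductance 1 with probability at least $3/4$.

*Proof.* Let $h=\lceil\sqrt{r\ell}\rceil\le r/4$ and $b=r/4+h$. Let $R$ be a uniformly random set of $r/2$ nodes. By [SF11, Section 3.1], both

$$w_0(S)=\tfrac12\min\{|S|,|\bar S|\},\qquad w_R(S)=\min\big\{|S|,\ r/2,\ b+|S\cap R|,\ b+|S\setminus R|\big\}-\tfrac12|S|$$

are splitting functions. All degrees are $1/2$. Under $w_0$ every cut has conductance 1. Under $w_R$ the set $R$ has conductance $4h/r\le8\sqrt{\ell/r}$.

For $|S|\le r/2$, the two functions differ only if $|S\cap R|>b$ or $|S\setminus R|>b$. By Hoeffding's inequality for sampling without replacement, this has probability at most $2e^{-4h^2/r}\le2e^{-4\ell}$. Symmetry covers larger sets.

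Fix the algorithm's random bits and run it on $w_0$. Except with probability $2(2^\ell+1)e^{-4\ell}<1/4$, the function $w_R$ agrees with $w_0$ on all its queries and on its output. Averaging gives a fixed $R$ with the stated property. ∎

So for $\ell\ge\log_2n$, neither the factor $\sqrt{r/\ell}$ in Theorem 10 nor the factor $(r/\ell)^{1/4}$ in Theorem 11 can be improved by a power of $r/\ell$. In particular, a polylogarithmic ratio requires $2^{r/\mathrm{polylog}\,r}$ queries already for a single hyperedge.

## 7 Discussion

Symmetric submodular splitting functions support flows, metric rounding and Cheeger inequalities with losses that are polylogarithmic in the hyperedge size. Up to logarithmic factors, ratio cuts in the value oracle model are no harder for a whole hypergraph than for one hyperedge.

Three questions remain open.

- Can the factor $\sqrt{\log\log r}$ between Theorems 6 and 12 be removed?
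- What holds for asymmetric splitting functions? Our proof uses $B(w)=-B(w)$.
- Can the ellipsoid method be replaced by something practical? The algorithms here have not been implemented.

## A Proof of Lemma 4

Write $X=\sum_jX^j$, where $X^j$ collects the points of $\Pi$ with $a\in O_j$. Only finitely many $j$ occur. For each $j$ we split $\xi$ into a fine part and a coarse part, and bound their effects on $X^j$ separately.

**Splitting $\xi$.** Up to an additive constant, write $\xi=\sum_ig_i\mathbf 1_{T_i}$ as in Lemma 1. Put $\Delta_j=\kappa2^j$.

Delete the terms with $g_i<\Delta_j/(2r)$. This changes $\xi$ by a vector of oscillation at most $\Delta_j/2$. Round the remaining vector down to a uniformly shifted grid of spacing $\Delta_j/2$, and call the result $\xi^c_j$. Then $\xi^f_j=\xi-\xi^c_j$ has oscillation at most $\Delta_j$.

The vector $\xi^c_j$ is a constant plus a combination of those $\mathbf 1_{T_i}$ whose gap contains a grid point. Let $m_j$ be the sum of $w(T_i)$ over these sets. A retained gap contains a grid point with probability $\min\{1,2g_i/\Delta_j\}$. So we can fix the shift so that

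$$\Delta_jm_j\le\sum_{i:\,\Delta_j\le2rg_i}\min\{\Delta_j,2g_i\}\,w(T_i).$$

For fixed $i$, the indices with $\Delta_j\le2g_i$ contribute at most $4g_iw(T_i)$ in total. At most $\log_2r+1$ other indices contribute, each $2g_iw(T_i)$. Therefore

$$\sum_j\Delta_jm_j\le(2\log_2r+6)\,\hat w(\xi)\le6k\,\hat w(\xi).\tag{9}$$

Put $z'=z+\xi$, so that $z+\xi^c_j=z'-\xi^f_j$. The left side of Lemma 4 equals $\sum_j(\mathrm{Fine}_j+\mathrm{Coarse}_j)$, where

$$\mathrm{Fine}_j=\mathbb E\langle Y(z'-\xi^f_j+X)-Y(z'+X),X^j\rangle,$$

$$\mathrm{Coarse}_j=\mathbb E\langle Y(z+X)-Y(z+\xi^c_j+X),X^j\rangle.$$

**The fine parts.** Let $f_S(a)=\mathbb E\,Y_S(z'+X+a\mathbf 1_S)$. This function is continuous and nondecreasing, with values in $[-w(S),w(S)]$. By (4),

$$\mathrm{Fine}_j=t\sum_{S:\,j\in J_S}\mu_S\int_{O_j}\frac{\mathbb E\,Y_S(z'-\xi^f_j+X+a\mathbf 1_S)-f_S(a)}{a}\,da .$$

For $a\in O_j$ we have $\mathrm{osc}(\xi^f_j)\le\kappa|a|$. Use the upper bound of Lemma 2(d) when $a>0$ and the lower bound when $a<0$. In both cases the integrand is at most

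$$\frac{f_S((1+\kappa)a)-f_S(a)}{a}.$$

This function is nonnegative. Substituting $|a|=e^\theta$ on each half-line shows that its integral over $\mathbb R$ is

$$\ln(1+\kappa)\,\big(f_S(\infty)-f_S(-\infty)\big)\le2w(S)\ln(1+\kappa).$$

The sets $O_j$ are disjoint, so

$$\sum_j\mathrm{Fine}_j\le2tW\ln(1+\kappa).\tag{10}$$

**The coarse parts.** Restrict $\mu$ to the sets $S$ with $j\in J_S$, and let $d_j$ and $W_j$ be the metric and volume of the restriction. Since $|J_S|\le3k$, we have $\sum_jW_j\le3kW$.

Put $\varepsilon=1/(48k)$ and define

$$x_u=\min_v\big(X^j_v+\varepsilon d_j(u,v)\big),\qquad Z_j=\max_{u,v}\big(X^j_u-X^j_v-\varepsilon d_j(u,v)\big).$$

Then $x$ is $\varepsilon$-Lipschitz for $d_j$, so $\hat w(x)\le\varepsilon\gamma^*W_j$. Also $0\le X^j_u-x_u\le Z_j$ for all $u$.

The vector $\nu=Y(z+X)-Y(z+\xi^c_j+X)$ lies in $2B(w)$. Applying Lemma 2(c) once for each level set of $\xi^c_j$ gives $\|\nu\|_1\le4m_j$. Hence

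$$\langle\nu,X^j\rangle=\langle\nu,x\rangle+\langle\nu,X^j-x\rangle\le2\varepsilon\gamma^*W_j+4m_jZ_j.$$

It remains to bound $\mathbb EZ_j$. Let $s=\varepsilon/(t2^{j+1})$. For $a\in O_j$ we have $|sa|\le1$, and so $\cosh(sa)-1\le s^2a^2$. The difference $X^j_u-X^j_v$ is a symmetric compound Poisson variable, and

$$\ln\mathbb E\,e^{s(X^j_u-X^j_v)}=t\,d_j(u,v)\int_{O_j}(\cosh(sa)-1)\frac{da}{a^2}\le t\,d_j(u,v)\,s^2\,2^{j+1}=s\varepsilon\,d_j(u,v).$$

Summing over ordered pairs gives $\mathbb Ee^{sZ_j}\le r^2$. By Jensen's inequality, $\mathbb EZ_j\le2k/s=4kt\Delta_j/(\varepsilon\kappa)$. Together with (9) and $t\le k$, this yields

$$\sum_j\mathrm{Coarse}_j\le6k\varepsilon\gamma^*W+\frac{96k^2t}{\varepsilon\kappa}\,\hat w(\xi)\le\frac{\gamma^*W}8+\frac{\hat w(\xi)}{20k}.$$

Adding (10) proves the lemma. ∎
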